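\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\coll}{Coll}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

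\title[A universal graph at the first failure of GCH]{A universal graph on $\aleph_{\omega+1}$ when GCH first fails at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Relative to a strong cardinal, it is consistent that GCH holds below $\aleph_\omega$, that $2^{\aleph_\omega}$ is any prescribed successor cardinal in the interval $[\aleph_{\omega+2},\aleph_{\omega_1})$, and that there is a single universal graph on $\aleph_{\omega+1}$. This answers two questions of Cummings, D\v zamonja and Morgan. The model is obtained in one step, by a new variant of extender-based Prikry forcing.
\end{abstract}

\maketitle

\section{Introduction}

A graph of infinite cardinality $\mu$ is \emph{universal} when every graph of cardinality $\mu$ is isomorphic to one of its induced subgraphs. As in \cite{CDM}, let $u_\mu$ be the least number of graphs of cardinality $\mu$ which between them embed all the others, so that a universal graph exists exactly when $u_\mu=1$. If $2^{<\mu}=\mu$ then the theory of saturated and special models provides a universal graph \cite{CK}. The problem is to understand what can happen when $\kappa<\mu<2^\kappa$ for some $\kappa$, and above all when $\mu=\kappa^+$.

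For $\kappa$ regular both answers are possible. Adding Cohen subsets of $\kappa$ makes $u_{\kappa^+}$ large \cite{KoSh}, while Shelah \cite{Sh84,Sh90} forced a universal graph on $\kappa^+$ together with $2^\kappa>\kappa^+$; see also Mekler \cite{Mekler}. For $\kappa$ singular strong limit the inequality $2^\kappa>\kappa^+$ is a failure of the Singular Cardinals Hypothesis (SCH). Here Friedman and Thompson \cite{FT} showed that there may be no universal graph, and the following positive results have been obtained from a supercompact cardinal.
\begin{enumerate}
\item D\v zamonja and Shelah \cite{DzSh} obtained $u_{\kappa^+}\le\kappa^{++}<2^\kappa$ for a large $\kappa$ of cofinality $\omega$. Cummings, D\v zamonja, Magidor, Morgan and Shelah \cite{five} did the same for uncountable cofinalities.
\item Cummings, D\v zamonja and Morgan \cite{CDM} obtained $u_{\aleph_{\omega+1}}\le\aleph_{\omega+2}$ with $\aleph_\omega$ strong limit and $2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+3}$. Davis \cite{Davis} proved a parallel result for $\aleph_{\omega_1}$.
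\item Po\'or and Shelah \cite{PS} obtained a single universal graph, for a large $\kappa$ of any prescribed cofinality. They left the case $\kappa=\aleph_\omega$ for future work.
\end{enumerate}
All these constructions first make $2^\kappa$ large by an iteration which keeps $\kappa$ measurable, and afterwards make $\kappa$ singular. In the resulting models GCH fails unboundedly often below $\kappa$. Two of the questions at the end of \cite{CDM} are whether $u_{\aleph_{\omega+1}}=1$ is consistent with the failure of SCH at $\aleph_\omega$, and whether the conclusion in (2) is consistent with GCH below $\aleph_\omega$.

We answer both questions positively, in the same model. Our main result (Theorem \ref{main}) is that for every ordinal $\alpha$ with $1\le\alpha<\omega_1$ it is consistent, relative to a strong cardinal, that
\[
 2^{\aleph_n}=\aleph_{n+1}\ \text{ for all }n<\omega,\qquad
 2^{\aleph_\omega}=\aleph_{\omega+\alpha+1},\qquad
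 u_{\aleph_{\omega+1}}=1 .
\]
By K\"onig's theorem this covers every failure of SCH at $\aleph_\omega$ with $2^{\aleph_\omega}<\aleph_{\omega_1}$. The model also has universal tournaments, hypergraphs and edge colourings with any fixed number of colours less than $\aleph_\omega$. For $\alpha=1$ we get a model in which GCH fails only at $\aleph_\omega$ and there is a universal graph in every infinite cardinality, from the optimal hypothesis $o(\kappa)=\kappa^{++}$.

The proof involves no iteration and no anticipation of names for graphs. It rests on the following observation. Let $t\in{}^\omega\kappa$ be a Prikry sequence, and let $\tau$ be a ground model function, which we call a \emph{table}, assigning a finite sequence $\tau(y)$ to each $y$ in some set of size $\kappa$. Suppose that no finite sequence is used $\kappa$ times, and let $R=\{y:\tau(y)\subseteq t\}$. Using the Prikry property we can arrange that whatever we want to know about $y$ is decided as soon as $t$ passes through $\tau(y)$. The ground model does not know which points lie in $R$, but it does know what will be true of $y$ \emph{if} $y$ lies in $R$. So every graph on $R$ in $V[t]$ is an induced subgraph of a graph from the ground model, where GCH holds.

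To get a universal graph we need sets $R$ of size $\kappa^+$ whose proper initial segments all behave in this way. One table cannot describe such a set, because some finite sequence would be used $\kappa^+$ times. We therefore let tables be the working parts of the conditions in an extender-based Prikry forcing. When a Prikry point is chosen each table is partly evaluated, and it loses all record of which of its points were used at that step. This forgetting is what allows us to add a set $R_\beta\subseteq\kappa^+$ for every generator $\beta$ of the extender without collapsing $\kappa^+$. A given graph on $\kappa^+$ depends on only $\kappa^+$ many generators, all of them can be computed from one generator $\beta$, and $R_\beta$ then takes care of that graph.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{measures} describes the measures which we derive from the large cardinal hypothesis.
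\item Section \ref{tables} introduces tables and proves a fusion lemma for them.
\item Section \ref{forcing} defines the forcing $\bP$, proves the Prikry Lemma, and computes cardinal arithmetic in the extension.
\item Section \ref{traces} proves the key property of the sets $R_\beta$.
\item Section \ref{graphs} deduces the main theorem.
\item Section \ref{after} contains some comments and open problems.
\end{itemize}

\begin{remark}
The first model in which GCH holds below $\aleph_\omega$ and fails at $\aleph_\omega$ is due to Magidor \cite{Magidor}. Extender-based Prikry forcing with interleaved collapses is due to Gitik and Magidor \cite{GM}, who used it to obtain the cardinal arithmetic of our theorem. The device for infinite gaps, in which a growing finite set of cardinals is preserved above each Prikry point, goes back to Shelah \cite{Sh83}. The objects and measures of Section \ref{measures}, and the general shape of the conditions, follow Merimovich \cite{Mer}. Reducing statements about a graph to bounded pieces of the generic object is a step in both \cite{CDM} and \cite{PS}. The new ingredients are the tables, which replace the usual $\kappa^+$-closed Cohen part of the forcing, and the argument of Section \ref{traces}. Since tables are only $\kappa$-closed, we prove the properties of $\bP$ from scratch.
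\end{remark}

Stronger conditions are smaller, and a poset is \emph{$\Lambda$-closed} if decreasing sequences of length less than $\Lambda$ have lower bounds. Countable products have full support.

\section{Generators and measures}\label{measures}

We assume GCH and fix $\alpha$ with $1\le\alpha<\omega_1$. For inaccessible $\rho$ let $\theta(\rho)=\rho^{+\alpha+1}$, and let $\theta(0)=0$. We fix an elementary embedding $j:V\to M$ with critical point $\kappa$, and set
\[
 \lambda=\kappa^+,\qquad \chi=\theta(\kappa),\qquad I=[\kappa,\chi).
\]
Our large cardinal hypothesis is that $H(\chi)\subseteq M$. In particular $M$ computes $\theta(\kappa)$ correctly.

Say that $\beta\in I$ \emph{generates} $x\in M$ if $x=j(f)(\beta)$ for some function $f$ on $\kappa$. Every $\beta\in I$ generates $\kappa$, which is the largest $M$-inaccessible cardinal not exceeding $\beta$. Hence it generates every ordinal $i<\lambda$: if $W$ is a well-ordering of a subset of $\kappa$ in type $i$, then $i$ is the order type of $j(W)\cap(\kappa\times\kappa)$.

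\begin{lemma}\label{generate}
Any $\lambda$ many elements of $H(\chi)$ are generated by a single $\beta\in I$.
\end{lemma}

\begin{proof}
Let $e$ be a function on $\kappa$ which maps $[\rho,\theta(\rho))$ onto $H(\theta(\rho))$ for each inaccessible $\rho<\kappa$. Then $j(e)$ maps $I$ onto $H(\chi)$. A sequence $\langle x_i:i<\lambda\rangle$ of elements of $H(\chi)$ lies in $H(\chi)$, so it equals $j(e)(\beta)$ for some $\beta\in I$. Since $\beta$ also generates each index $i$, it generates each $x_i$.
\end{proof}

\begin{definition}
A \emph{domain} is a set $d\subseteq I$ with $\kappa\in d$ and $|d|\le\kappa$. A \emph{$d$-object} is a strictly increasing function $\nu$ such that:
\begin{enumerate}
\item $\kappa\in\dom(\nu)\subseteq d$, and $\rho_\nu=\nu(\kappa)$ is an inaccessible cardinal below $\kappa$.
\item $|\nu|\le\rho_\nu$ and $\rge(\nu)\subseteq\theta(\rho_\nu)$.
\end{enumerate}
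We let $\mc(d)=\{(j(\gamma),\gamma):\gamma\in d\}$, and we let $E(d)$ consist of the sets $A$ of $d$-objects with $\mc(d)\in j(A)$. A set $A\in E(d)$ is \emph{large} if $\dom(\nu)\subseteq\dom(\mu)$ whenever $\nu,\mu\in A$ and $\rho_\nu\le\rho_\mu$.
\end{definition}

\begin{lemma}\label{Ed}
Let $d$ be a domain.
\begin{enumerate}
\item $E(d)$ is a $\kappa$-complete ultrafilter, and each of its members has a large subset.
\item If $d'\supseteq d$ is a domain and $A\in E(d)$, then $\{\nu:\nu\res d\in A\}\in E(d')$.
\item Let $A_z\in E(d)$ for $z$ in some index set. Suppose that each $z$ is given a height below $\kappa$, and that fewer than $\kappa$ indices have any one height. Then $E(d)$ contains the diagonal intersection
\[
 \{\nu:\nu\in A_z\text{ for every $z$ of height less than }\rho_\nu\}.
\]
\item If $\beta\in d$ generates every element of $d$, then $\nu\mapsto\nu(\beta)$ is defined and one-to-one on a set in $E(d)$.
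\end{enumerate}
\end{lemma}

\begin{proof}
List $d$ as $\langle\gamma_i:i<\kappa\rangle$, allowing repetitions, and let $\beta\in I$ generate all the $\gamma_i$. Write $\gamma_i=j(f_i)(\beta)$ and $\kappa=j(f)(\beta)$, and put
\[
 F(\xi)=\{(\gamma_i,f_i(\xi)):i<f(\xi)\}.
\]
Then $j(F)(\beta)=\mc(d)$. So $\mc(d)$ belongs to $M$, where it is a $j(d)$-object whose least value is $\kappa$. Hence $E(d)$ is a $\kappa$-complete ultrafilter. It contains the set of $\nu$ with $\dom(\nu)=\{\gamma_i:i<\rho_\nu\}$, which gives (1). Clause (2) holds because $\mc(d')\res j(d)=\mc(d)$. For (3) we may assume by completeness that there is just one set $A_\xi$ of each height $\xi$, and the claim is then that $\mc(d)\in j(A_\xi)$ for all $\xi<\kappa$. In the situation of (4) we can use the given $\beta$ to define $F$, and then $\{\nu:\nu=F(\nu(\beta))\}\in E(d)$.
\end{proof}

Let $A$ be large. Objects in $A$ with the same value $\rho$ of $\rho_\nu$ have the same domain, so there are at most $\theta(\rho)$ of them. For inaccessible $\rho$ there are therefore at most $\rho$ objects $\nu\in A$ with $\rho_\nu<\rho$. Note also that each $\gamma\in d$ lies in $\dom(\nu)$ for all but fewer than $\kappa$ many $\nu\in A$.

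We write $[A]^{<\omega}$ for the set of finite sequences $\vec\nu$ from $A$ along which $\rho_\nu$ is strictly increasing. The last value of $\rho_\nu$ is denoted $\tp(\vec\nu)$, with $\tp(\emptyset)=0$. By $\vec\nu(\gamma)$ we mean the sequence of the ordinals $\nu_i(\gamma)$, where terms with $\gamma\notin\dom(\nu_i)$ are skipped. For a smaller domain $d_0$, the restriction $\vec\nu\res d_0$ is taken term by term.

\section{Tables and fusion}\label{tables}

\begin{definition}
A \emph{table} is a function $\tau$ from an ordinal less than $\lambda$ to ${}^{<\omega}\kappa\cup\{*\}$, which takes each value in ${}^{<\omega}\kappa$ fewer than $\kappa$ times. For $u\in{}^{<\omega}\kappa$, the table $\tau/u$ has the same domain as $\tau$ and is given by
\[
 (\tau/u)(y)=\begin{cases}
 \emptyset&\text{if $\tau(y)$ is an initial segment of $u$,}\\
 v&\text{if }\tau(y)=u\cat v,\\
 *&\text{otherwise.}
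 \end{cases}
\]
\end{definition}

A table is a partial description of a set $R\subseteq\lambda$. The value $*$ says that $y\notin R$. The value $v$ says that $y\in R$ if and only if the rest of a certain Prikry sequence begins with $v$; in particular $\emptyset$ says that $y\in R$. We have $(\tau/u)/u'=\tau/(u\cat u')$.

\begin{definition}
Let $\kappa\in X\subseteq I$. The poset $\bT_X$ consists of the functions $\sigma$ defined on a domain $d(\sigma)\subseteq X$ such that every $\sigma(\gamma)$ is a table. We let $\sigma'\le\sigma$ if $d(\sigma)\subseteq d(\sigma')$ and $\sigma(\gamma)\subseteq\sigma'(\gamma)$ for all $\gamma\in d(\sigma)$. We write $\bT$ for $\bT_I$.

For any finite sequence $\vec\nu$ of objects, $\sigma/\vec\nu$ is the function on $d(\sigma)$ given by $(\sigma/\vec\nu)(\gamma)=\sigma(\gamma)/\vec\nu(\gamma)$.
\end{definition}

The map $\sigma\mapsto\sigma/\vec\nu$ preserves the order, and $\sigma/\vec\nu$ depends only on $\sigma$ and $\vec\nu\res d(\sigma)$. If two elements of $\bT_X$ are compatible in $\bT$, then their coordinatewise union is a common extension in $\bT_X$. The poset $\bT_X$ is $\kappa$-closed because $\kappa$ is regular. It is $\lambda^+$-cc by a $\Delta$-system argument, because there are $\lambda$ tables and $\lambda^\kappa=\lambda$. It is not $\lambda$-closed, and the next lemma is our substitute.

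\begin{lemma}[Fusion Lemma]\label{fusion}
Let $\bR$ be a $\lambda$-closed poset. For each $\xi<\kappa$ which is zero or inaccessible, let $O_\xi$ be a dense open subset of $\bT_X\times\bR$. Then for every $(\sigma,r)\in\bT_X\times\bR$ there are $(\sigma^*,r^*)\le(\sigma,r)$ and a large $A\in E(d(\sigma^*))$ such that
\[
 (\sigma^*/\vec\nu,r^*)\in O_{\tp(\vec\nu)}\quad\text{for all }\vec\nu\in[A]^{<\omega}.
\]
\end{lemma}

\begin{proof}
For a sufficiently large regular $\Theta$ choose $N\prec H(\Theta)$ containing all the data, with $|N|=\kappa$, $\kappa\subseteq N$ and ${}^{<\kappa}N\subseteq N$. Let $d=N\cap X$, fix a large $A\in E(d)$, and enumerate $[A]^{<\omega}$ without repetitions as $\langle\vec\nu_i:i<\kappa\rangle$. Every $\vec\nu_i$ belongs to $N$, and every element of $\bT_X\cap N$ is defined on a subset of $d$.

We build a decreasing sequence $\langle(\sigma_i,r_i):i<\kappa\rangle$ of elements of $N$, beginning with $(\sigma,r)$ and taking lower bounds in $N$ at limit stages. An undefined coordinate is treated as the empty table. At step $i$ choose
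\[
 (\sigma',r_{i+1})\le(\sigma_i/\vec\nu_i,r_i)\quad\text{in }O_{\tp(\vec\nu_i)}\cap N.
\]
For $\gamma\in d(\sigma')$ and $y\in\dom(\sigma'(\gamma))$ put
\[
 \sigma_{i+1}(\gamma)(y)=\begin{cases}
 \sigma_i(\gamma)(y)&\text{if this is defined,}\\
 \vec\nu_i(\gamma)\cat\sigma'(\gamma)(y)&\text{otherwise,}
 \end{cases}
\]
where $u\cat *$ means $*$. Then $\sigma_{i+1}\in\bT_X\cap N$, $\sigma_{i+1}\le\sigma_i$ and $\sigma_{i+1}/\vec\nu_i=\sigma'$.

Let $r^*$ be a lower bound for the $r_i$, and let $\sigma^*(\gamma)=\bigcup_i\sigma_i(\gamma)$ for $\gamma\in d$. We claim that $\sigma^*(\gamma)$ is a table. Fix $u\in{}^{<\omega}\kappa$. Step $i$ gives the value $u$ to fewer than $\kappa$ new points, and it gives it to none unless $\vec\nu_i(\gamma)$ is an initial segment of $u$. In that case each term $\nu$ of $\vec\nu_i$ either has $\gamma\notin\dom(\nu)$, or has $\rho_\nu\le\nu(\gamma)\in\rge(u)$. There are fewer than $\kappa$ such objects in $A$, and so fewer than $\kappa$ such steps $i$. This proves the claim.

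Finally $(\sigma^*/\vec\nu_i,r^*)\le(\sigma_{i+1}/\vec\nu_i,r_{i+1})\in O_{\tp(\vec\nu_i)}$ for every $i$.
\end{proof}

The dense sets to which we apply this lemma will come from a familiar form of Easton's Lemma.

\begin{lemma}\label{easton}
Let $\Lambda$ be regular and uncountable, $\bA$ be $\Lambda$-cc and $\bB$ be $\Lambda$-closed. Let $\mathcal O$ be a family of fewer than $\Lambda$ dense open subsets of $\bA\times\bB$. Then there is a dense open set of $b\in\bB$ such that for every $O\in\mathcal O$, some maximal antichain $C$ of $\bA$ satisfies $C\times\{b\}\subseteq O$.
\end{lemma}

\begin{proof}
By closure it is enough to treat one $O$. Working below a given element of $\bB$, choose $(a_i,b_i)\in O$ with the $a_i$ pairwise incompatible and the $b_i$ decreasing, until the $a_i$ form a maximal antichain. This takes fewer than $\Lambda$ steps, and any lower bound for the $b_i$ is as required.
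\end{proof}

\section{The forcing $\bP$ and its generic extension}\label{forcing}

\subsection{The collapses}

Fix finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $\{\zeta+2:\zeta<\alpha\}$ and with $2\in F_1$. Given $n$ and $\epsilon\in F_n$, define $\epsilon'$ by requiring that $\epsilon'+1$ is the next element of $F_n\cup\{\alpha+2\}$ after $\epsilon$. So $\epsilon'$ is a successor ordinal and $\epsilon\le\epsilon'\le\alpha+1$. For $n\ge1$ and inaccessible $\rho<\rho'$ let
\begin{align*}
 \bQ_n(\rho)&=\prod\{\coll(\rho^{+\epsilon},\rho^{+\epsilon'}):\epsilon\in F_n,\ \epsilon<\epsilon'\},\\
 \bL(\rho,\rho')&=\coll(\theta(\rho)^+,<\rho'),\\
 \bC_n(\rho,\rho')&=\bL(\rho,\rho')\times\bQ_n(\rho).
\end{align*}
Also let $\bC_0(0,\rho')=\coll(\omega_1,<\rho')$. The poset $\bQ_n(\rho)$ is $\rho^{++}$-closed and is a subset of $H(\theta(\rho))$, and so $M$ computes $\bQ_n(\kappa)$ correctly. When $\alpha$ is finite we take every $F_n$ to be $\{2,\dots,\alpha+1\}$, which makes all the $\bQ_n(\rho)$ trivial.

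\begin{definition}
A \emph{lower part} of length $n$ is a sequence
\[
 s=(c_0,\rho_1,c_1,\dots,\rho_n,c_n),
\]
where the \emph{points} $\rho_1<\dots<\rho_n$ are inaccessible cardinals below $\kappa$, and $c_i\in\bC_i(\rho_i,\rho_{i+1})$ with $\rho_0=0$ and $\rho_{n+1}=\kappa$. We write $\lh(s)=n$. The lower parts form a poset $\bS$, in which $t\le s$ means that $t$ has the same points as $s$ and stronger collapsing conditions. For $\xi<\kappa$, $\bS_\xi$ is the set of lower parts with no point above $\xi$.
\end{definition}

We have $\bS\subseteq V_\kappa$. Each $\bS_\xi$ is open in $\bS$. It is $\kappa$-cc, since everything in its members other than the last Levy collapse is chosen from fewer than $\kappa$ possibilities.

\subsection{The conditions}

\begin{definition}
An \emph{upper part} is a triple $w=(\sigma,A,\langle h_n:1\le n<\omega\rangle)$ such that:
\begin{enumerate}
\item $\sigma\in\bT$, and $A\in E(d(\sigma))$ is large.
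\item $h_n$ is a function on $A$ with $h_n(\nu)\in\bC_n(\rho_\nu,\kappa)$, and the $\bL$-component of $h_n(\nu)$ depends only on $\rho_\nu$.
\item $h_n(\nu)\in V_{\rho_\mu}$ whenever $\nu,\mu\in A$ and $\rho_\nu<\rho_\mu$.
\end{enumerate}
We let $w'\le w$ if $\sigma'\le\sigma$, and for all $\nu\in A'$ and all $n$ we have $\nu\res d(\sigma)\in A$ and $h'_n(\nu)\le h_n(\nu\res d(\sigma))$.
\end{definition}

To \emph{shrink} $w$ is to restrict $A$ and the $h_n$ to a smaller set in $E(d(\sigma))$. By diagonal intersection, a triple satisfying (1) and (2) can be shrunk to satisfy (3). For $\vec\nu\in[A]^{<\omega}$, the upper part $w/\vec\nu$ is obtained by replacing $\sigma$ with $\sigma/\vec\nu$ and shrinking to $\{\mu\in A:\rho_\mu>\tp(\vec\nu)\}$.

Given a lower part $s$ and an upper part $w$, let $[s,w]$ be the pair $(s,w')$, where $w'$ is obtained from $w$ by shrinking to $\{\nu\in A:s\in V_{\rho_\nu}\}$ and by replacing all values of $h_m$ for $m\le\lh(s)$ with the trivial condition.

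\begin{definition}
The conditions in $\bP$ are the pairs of the form $[s,w]$. Let $p=(s,w)$ be a condition. Its \emph{length} is $n=\lh(s)$.
\begin{enumerate}
\item A condition $q=(s',w')$ is a \emph{direct extension} of $p$, written $q\le^*p$, if $s'\le s$ and $w'\le w$.
\item For $\nu\in A$ we let $p\cat\nu=[s\cat(\rho_\nu,h_{n+1}(\nu)),\,w/\langle\nu\rangle]$. Iterating this defines $p\cat\vec\nu$ for $\vec\nu\in[A]^{<\omega}$.
\item $q\le p$ if $q\le^*p\cat\vec\nu$ for some $\vec\nu\in[A]^{<\omega}$.
\end{enumerate}
\end{definition}

We use superscripts for the components of conditions and upper parts. If $q\le^*p$ and $\nu\in A^q$ then $q\cat\nu\le^*p\cat(\nu\res d(\sigma^p))$. It follows that $\le$ is transitive, and that $\{p\cat\nu:\nu\in A^p\}$ is predense below $p$. Note also that $s'\le s$ and $w'\le w$ imply $[s',w']\le^*[s,w]$.

\subsection{Germs}

Once sets of measure zero are ignored, the upper parts form a product. Let $\bL_0$ be the set of conditions in $\bL(\kappa,j(\kappa))^M$ which are generated by $\kappa$. It has size at most $2^\kappa=\lambda$. It is $\lambda$-closed, because the union of a chain $\{j(f_i)(\kappa):i<\kappa\}$ is $j(f)(\kappa)$ where $f(\rho)=\bigcup_{i<\rho}f_i(\rho)$. Let
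\[
 \bL^*=\prod_{n\ge1}\bL_0,\qquad \bQ^*=\prod_{n\ge1}\bQ_n(\kappa),\qquad \bG=\bT\times\bL^*\times\bQ^*.
\]
Then $\bL^*$ is $\lambda$-closed and has size at most $\lambda$, $\bQ^*$ is $\lambda^+$-closed, and $\bG$ is $\kappa$-closed.

The \emph{germ} of an upper part $w$ is $\bar w=(\sigma,\ell,k)\in\bG$, where
\[
 (\ell_n,k_n)=j(h_n)(\mc(d(\sigma))).
\]
We call $(\ell_n,k_n)$ its $n^{\rm th}$ \emph{constraint}. Shrinking does not change the germ, and $w'\le w$ implies $\bar w'\le\bar w$. For a condition $p=(s,w)$ let $\bar p=(s,\bar w)\in\bS\times\bG$. For an open set $D\subseteq\bP$ let
\[
 \bar D=\{x\in\bS\times\bG: x\le\bar p\text{ for some }p\in D\}.
\]
If $q\le p$, then the $n^{\rm th}$ constraint of $\bar q$ is trivial for $n\le\lh(q)$, and extends that of $\bar p$ for $n>\lh(q)$.

\begin{lemma}\label{germs}
Let $v$ and $w$ be upper parts and let $t$ be a lower part.
\begin{enumerate}
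\item If $\bar w\le\bar v$ then $w$ can be shrunk so that $w\le v$. Hence if $p\in\bP$ and $(t,\bar w)\le\bar p$, then $w$ can be shrunk so that $[t,w]\le^*p$.
\item If $g\in\bG$ is compatible with $\bar v$, then there is $v'\le v$ with $\bar v'\le g$. Every element of $\bG$ is extended by a germ.
\item If $\bar p$ and $\bar q$ are compatible then so are $p$ and $q$.
\item If $D$ is open and $[t,w]$ has a direct extension in $D$, then $(t,\bar w)$ has an extension in $\bar D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), each of the countably many requirements in the definition of $w\le v$ holds on a set of measure one.

For (2), let $(\sigma,\ell,k)\in\bG$. By Lemma \ref{generate} some $\beta$ generates every $k_n$, and by extending $\sigma$ we may assume that $\beta\in d(\sigma)$. Write $\ell_n=j(f_n)(\kappa)$ and $k_n=j(f'_n)(\beta)$. On a suitable large set, the functions $h_n(\nu)=(f_n(\rho_\nu),f'_n(\nu(\beta)))$ give an upper part with germ $(\sigma,\ell,k)$. Now apply this to a common extension of $g$ and $\bar v$, and use (1). Clause (3) follows from (1) and (2).

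For (4), let $p\le^*[t,w]$ be in $D$. The first $\lh(t)$ constraints of $\bar p$ are trivial, and replacing them with those of $\bar w$ gives a common extension of $\bar p$ and $(t,\bar w)$.
\end{proof}

\subsection{The Prikry Lemma}

\begin{lemma}\label{reduce}
Let $p\in\bP$, and let $\mathcal D$ be a family of fewer than $\kappa$ open subsets of $\bP$. There is $p'=(s^p,w')\le^*p$ with the following property: if $D\in\mathcal D$, $q\in D$ and $q\le^*p'\cat\vec\nu$, then $[t,w'/\vec\nu]\in D$ for some $t\le s^q$.
\end{lemma}

\begin{proof}
Let $p=(s,w)$ with $s\in\bS_{\xi_0}$. For $D\in\mathcal D$ let $D^+$ be the set of elements of $\bS\times\bG$ which either lie in $\bar D$ or have no extension in $\bar D$. This set is dense and open. Let $O_\xi$ be the set of $g\in\bG$ such that for every $D\in\mathcal D$, densely many $t\in\bS_{\max(\xi_0,\xi)}$ have $(t,g)\in D^+$. By Lemma \ref{easton}, $O_\xi$ is dense and open.

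Apply the Fusion Lemma below $\bar w$ with $\bR=\bL^*\times\bQ^*$, obtaining $(\sigma^*,r^*)$ and $A$. By Lemma \ref{germs} there is $v\le w$ with $\bar v\le(\sigma^*,r^*)$, and we may assume that $\nu\res d(\sigma^*)\in A$ for all $\nu\in A^v$. Then $\overline{v/\vec\nu}\in O_{\tp(\vec\nu)}$ for all $\vec\nu\in[A^v]^{<\omega}$.

For each triple $(D,\vec\nu,t)$ with $(t,\overline{v/\vec\nu})\in\bar D$, Lemma \ref{germs} gives a set of measure one such that shrinking $v/\vec\nu$ to it puts $[t,v/\vec\nu]$ in $D$. Give this triple the height $\max(\tp(\vec\nu),\rank(t))$, and shrink $v$ to the diagonal intersection. We now have
\[
 (t,\overline{v/\vec\nu})\in\bar D\implies[t,v/\vec\nu]\in D.
\]
Let $p'=[s,v]$, and suppose that $q\le^*p'\cat\vec\nu$ is in $D$. Choose $t\le s^q$ with $(t,\overline{v/\vec\nu})\in D^+$. The condition $[t,w^q]$ lies in $D$ and directly extends $[t,v/\vec\nu]$. So $(t,\overline{v/\vec\nu})$ has an extension in $\bar D$, and must itself be in $\bar D$. Hence $[t,w'/\vec\nu]=[t,v/\vec\nu]\in D$.
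\end{proof}

\begin{lemma}[Prikry Lemma]\label{prikry}
Let $\varphi$ be a sentence of the forcing language, and let $D_\varphi$ be the set of conditions deciding it. Then every condition has a direct extension in $D_\varphi$. Consequently $\bar D_\varphi$ is dense and open in $\bS\times\bG$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Lemma \ref{germs}. For the first, let $p^1=(s,w^1)$ be obtained from the given condition by applying Lemma \ref{reduce} to $D_\varphi$. We call $(\vec\nu,t)$ a \emph{position} if $\vec\nu\in[A^1]^{<\omega}$ and $t$ is a lower part of length $\lh(s)+|\vec\nu|$. It is \emph{below} $\mu\in A^1$ if $\tp(\vec\nu)<\rho_\mu$ and $t\in V_{\rho_\mu}$. In that case, for $m=\lh(t)+1$ and $c\in\bC_m(\rho_\mu,\kappa)$, let
\[
 r(\vec\nu,t,\mu,c)=[t\cat(\rho_\mu,c),\,w^1/(\vec\nu\cat\mu)].
\]

For $m>\lh(s)$ and $\mu\in A^1$ we choose $h^2_m(\mu)\le h^1_m(\mu)$ with the following property. Whenever $(\vec\nu,t)$ is a position below $\mu$ with $\lh(t)=m-1$, and $r(\vec\nu,t,\mu,c)$ decides $\varphi$ for some $c\le h^2_m(\mu)$, then already $r(\vec\nu,t,\mu,h^2_m(\mu))$ decides $\varphi$. This asks us to meet at most $\rho_\mu$ dense open sets in a $\rho_\mu^{++}$-closed poset. We can also make the $\bL$-component of $h^2_m(\mu)$ depend only on $\rho_\mu$. To do so we treat the at most $\theta(\rho)$ objects with $\rho_\mu=\rho$ one at a time, keeping their $\bL$-components decreasing, and at the end replace all these components by a common lower bound.

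Using the functions $h^2_m$ and a diagonal intersection, we obtain $p^2=(s,w^2)\le^*p^1$ such that for each position $(\vec\nu,t)$, the conditions
\[
 r(\vec\nu,t,\mu,h^2_{\lh(t)+1}(\mu)),\qquad \mu\in A^2\text{ with $(\vec\nu,t)$ below $\mu$},
\]
either all force $\varphi$, or all force $\neg\varphi$, or all fail to decide $\varphi$.

Let $q\le p^2$ decide $\varphi$ and have the least possible length. Suppose towards a contradiction that $q\le^*p^2\cat\vec\nu\cat\mu$, and let $m=\lh(q)$. Since $q\le^*p^1\cat\vec\nu\cat\mu$, the choice of $p^1$ gives $t\cat(\rho_\mu,c)\le s^q$ such that $r(\vec\nu,t,\mu,c)$ decides $\varphi$. Here $c\le h^2_m(\mu)$, so $r(\vec\nu,t,\mu,h^2_m(\mu))$ decides $\varphi$.

Let $q'=[t,w^2/\vec\nu]$, which is a direct extension of $p^2\cat\vec\nu$. For every $\mu'\in A^{q'}$ the condition $q'\cat\mu'$ extends $r(\vec\nu,t,\mu',h^2_m(\mu'))$. So all the conditions $q'\cat\mu'$ decide $\varphi$ in the same way, and therefore $q'$ decides $\varphi$. This is a contradiction, as $q'$ is shorter than $q$. Hence $q\le^*p^2$.
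\end{proof}

\subsection{Cardinals and their powers}

Let $G$ be $\bP$-generic. The points of the lower parts of its members form a sequence $\langle\rho_n:1\le n<\omega\rangle$ cofinal in $\kappa$. For each $n$, $G$ induces a filter $G_n$ on $\prod_{i\le n}\bC_i(\rho_i,\rho_{i+1})$. This filter is generic, since in a condition of length greater than $n$ the first $n+1$ collapsing conditions can be strengthened freely. Say that a lower part is \emph{realised} if it is the lower part of a member of $G$.

\begin{lemma}\label{realised}
Let $p=(s,w)\in G$ with $s\in\bS_\xi$. Let $C$ be a maximal antichain of $\bS_\xi$ in $V$, with $C\subseteq V_{\rho_\nu}$ for all $\nu\in A^p$. Then exactly one $t\in C$ of length $\lh(s)$ is realised, and $(t,w)\in G$ for this $t$.
\end{lemma}

\begin{proof}
Realised lower parts of equal length are compatible, so there is at most one such $t$. Let $q\le^*p\cat\vec\nu$ with $\vec\nu$ nonempty, and let $s'$ be the initial segment of $s^q$ which has length $\lh(s)$ as a lower part. Some $t\in C$ is compatible with $s'$, and their coordinatewise union lies in $V_{\rho_{\nu_0}}$. Putting this union in place of $s'$ turns $q$ into a common extension of $q$ and $(t,w)$. The lemma follows by genericity.
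\end{proof}

\begin{lemma}\label{below}
In $V[G]$, $\kappa=\aleph_\omega$, $\lambda=\aleph_{\omega+1}$, and GCH holds below $\kappa$.
\end{lemma}

\begin{proof}
Let $p=(s,w)$ force that $\dot x\subseteq\eta$, where $\eta<\kappa$ and $s\in\bS_\xi$. By Lemmas \ref{easton}, \ref{germs} and \ref{prikry} there are $w'\le w$ and maximal antichains $C_i\subseteq\bS_\xi$ for $i<\eta$, such that $[t,w']$ decides whether $i\in\dot x$ for every $t\in C_i$. We may also assume that $\bigcup_iC_i\subseteq V_{\rho_\nu}$ for all $\nu\in A'$. By Lemma \ref{realised}, $[s,w']$ forces that $\dot x\in V[G_{\lh(s)}]$. So every bounded subset of $\kappa$ in $V[G]$ belongs to some $V[G_n]$.

The model $V[G_n]$ is an extension of a model of GCH by a finite product of collapses. By the usual closure and chain condition arguments it satisfies GCH, and its infinite cardinals below $\rho_{n+1}$ are $\omega$, $\omega_1$, and the cardinals $\rho_i$, $\rho_i^+$ and $\rho_i^{+\epsilon}$ for $1\le i\le n$ and $\epsilon\in F_i\cup\{\alpha+2\}$. The later models $V[G_m]$ have no new subsets of $\rho_{n+1}$. Hence $\kappa=\aleph_\omega$ in $V[G]$, with GCH below it.

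If $\lambda$ were collapsed, some $p$ would force that $\dot f:\eta\to\lambda$ is cofinal for some $\eta<\kappa$. Apply Lemma \ref{reduce} to the sets of conditions deciding $\dot f(i)$ for $i<\eta$. Every extension of $p'$ which decides $\dot f(i)$ is compatible with a condition $[t,w'/\vec\nu]$ which also decides it. There are only $\kappa$ conditions of this form, so $p'$ forces that $\dot f$ is bounded.
\end{proof}

\begin{lemma}\label{cover}
Let $p$ have length $n$, let $\epsilon\in F_{n+1}$, and let $\Lambda=\kappa^{+\epsilon}$. Let $\mathcal D$ be a family of fewer than $\Lambda$ dense open subsets of $\bP$. Then there is $p'\le^*p$ such that each $D\in\mathcal D$ has a subset of size less than $\Lambda$ which is predense below $p'$.
\end{lemma}

\begin{proof}
For $q\le p$ the first $n$ constraints of $\bar q$ are trivial, so we omit these coordinates from $\bS\times\bG$. We write what remains as $\bA\times\bB$, where $\bB$ is the product of all the factors $\coll(\kappa^{+\zeta},\kappa^{+\zeta'})$ with $\zeta\ge\epsilon$ of the posets $\bQ_m(\kappa)$ for $m>n$. Then $\bB$ is $\Lambda$-closed. Since $\epsilon\in F_m$ for all $m>n$, the remaining factors of these posets have size at most the predecessor of $\Lambda$, which is a successor cardinal and is at least $\lambda$. So $\bA$ is the product of $\bT$ with a poset of size less than $\Lambda$, and is $\Lambda$-cc.

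For $D\in\mathcal D$, let $O_D$ be the dense open set of elements of $\bA\times\bB$ which either extend $\bar q$ for some $q\le p$ in $D$, or are incompatible with every such $\bar q$. Lemma \ref{easton} gives $b$ extending the $\bB$-component of $\bar p$, and maximal antichains $C_D\subseteq\bA$ with $C_D\times\{b\}\subseteq O_D$. For each $a\in C_D$ choose, if possible, one $q\in D$ with $q\le p$ and $(a,b)\le\bar q$. Let $D'$ be the set of chosen conditions, and let $p'\le^*p$ be such that the $\bB$-component of $\bar p'$ extends $b$.

Let $r\le p'$ be in $D$. In each coordinate the $\bB$-component of $\bar r$ is either trivial or stronger than $b$. So $\bar r$ is compatible with $(a,b)$ for some $a\in C_D$. By the definition of $O_D$ we have $(a,b)\le\bar q$ for some $q\in D'$, and $q$ is compatible with $r$ by Lemma \ref{germs}.
\end{proof}

We now define the sets which the tables were designed to add. For $\beta\in I$ let
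\[
 R_\beta=\{y<\lambda:\sigma^p(\beta)(y)=\emptyset\text{ for some }p\in G\}.
\]
The values $\emptyset$ and $*$ persist when a condition is extended. So if $p\in G$ and $\sigma^p(\beta)(y)=*$, then $y\notin R_\beta$.

\begin{lemma}\label{above}
All cardinals above $\kappa$ are preserved. In $V[G]$ we have $2^\kappa=2^\lambda=\chi=\aleph_{\omega+\alpha+1}$, and GCH holds from $\chi$ on.
\end{lemma}

\begin{proof}
Let $\Lambda=\kappa^{+\zeta+2}$ with $\zeta<\alpha$. Lemma \ref{cover} applies to $\Lambda$ and every long enough condition. Hence every $V$-regular cardinal which is at least $\Lambda$ has cofinality at least $\Lambda$ in $V[G]$, and in particular $\Lambda$ is preserved. If $\zeta\le\alpha$ is a limit ordinal, it follows that the cofinality of $\kappa^{+\zeta+1}$ in $V[G]$ is at least the singular cardinal $\kappa^{+\zeta}$, so $\kappa^{+\zeta+1}$ is preserved too. Since $|\bP|=\chi$, cardinals above $\chi$ are preserved and GCH holds from $\chi$ on. By Lemma \ref{cover} with $\epsilon=2$, each subset of $\lambda$ has a name involving at most $\lambda$ conditions. So $2^\lambda\le(\chi^\lambda)^V=\chi$.

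For the lower bound fix a bijection $e:\kappa\to{}^{<\omega}\kappa$, and note that $e$ is a table. By density, for unboundedly many $\beta<\chi$ there is $p_\beta\in G$ whose table at $\beta$ is $e$ and all of whose objects are defined at $\beta$. For $\chi$ many of these $\beta$ the conditions $p_\beta$ have the same length. Given two of them, $\beta<\beta'$, find $q\le p_\beta,p_{\beta'}$ and $\mu\in A^q$ with $q\cat\mu\in G$. The tables of $q\cat\mu$ at $\beta$ and $\beta'$ extend $e/u$ and $e/u'$, where $u$ and $u'$ have equal length and have last terms $\mu(\beta)<\mu(\beta')$. So $e^{-1}(u)\in R_\beta\setminus R_{\beta'}$. This gives $\chi$ distinct sets of the form $R_\beta\cap\kappa$.
\end{proof}

\section{Traces on the generic sets}\label{traces}

A \emph{code} is a set $K\in V$ of size at most $\kappa$ with $K\subseteq(\kappa\times{}^{<\omega}\lambda)\times\bS$. In $V[G]$ we define
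\[
 K[G]=\{z:(z,t)\in K\text{ for some realised }t\},
\]
and we let $\mathcal B$ be the family of all sets $K[G]$. As GCH holds in $V$, we have $|\mathcal B|\le\lambda$.

\begin{lemma}[Trace Lemma]\label{trace}
In $V[G]$, let $\eta<\kappa$ and $Z\subseteq\eta\times{}^{<\omega}\lambda$. Then there is $\beta\in I$ such that for every $\delta<\lambda$, some $B\in\mathcal B$ agrees with $Z$ on $\eta\times{}^{<\omega}(R_\beta\cap\delta)$.
\end{lemma}

\begin{proof}
We work in $V$. Let $p$ force that $\dot Z\subseteq\eta\times{}^{<\omega}\lambda$, and for $z\in\eta\times{}^{<\omega}\lambda$ let $D_z$ be the set of conditions which decide whether $z\in\dot Z$. We will find $\beta$ and $p^*\le p$ forcing that $\beta$ is as required.

\medskip
\noindent\emph{Step 1: choosing $\beta$.}
The poset $\bS\times\bT\times\bL^*$ is $\lambda^+$-cc and $\bQ^*$ is $\lambda^+$-closed. By Lemmas \ref{easton} and \ref{prikry} there are $k^*$ extending the $\bQ^*$-component of $\bar p$, and maximal antichains $W_z\subseteq\bS\times\bT\times\bL^*$, with $W_z\times\{k^*\}\subseteq\bar D_z$ for all $z$. Let $X_0$ be the union of all the domains which occur in these antichains. Since $|X_0|\le\lambda$, Lemma \ref{generate} gives $\beta\in I$ which generates every element of $X_0$, and hence every element of $X=X_0\cup\{\kappa,\beta\}$. Each $W_z$ is a maximal antichain of $\bS\times\bT_X\times\bL^*$, so the set
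\[
 P_z=\{(t,\sigma,\ell)\in\bS\times\bT_X\times\bL^*:(t,\sigma,\ell,k^*)\in\bar D_z\}
\]
is dense and open in that poset.

Let $p^*=[s^p,v]$, where $v\le w^p$ and the $\bQ^*$-component of $\bar v$ extends $k^*$. Fix $\delta<\lambda$ and $p_1=(s,w)\le p^*$. It suffices to find a code $K$ and $p_2\le p_1$ forcing that $K[G]$ agrees with $\dot Z$ on $\eta\times{}^{<\omega}(R_\beta\cap\delta)$.

Let $s\in\bS_{\xi_0}$ and $\bar w=(\sigma,\ell,k)$. Extending $p_1$ if necessary, we may assume that $\beta\in d(\sigma)$ and that the table $\tau=\sigma(\beta)$ is defined on all of $\delta$. Each coordinate of $k$ is either trivial or stronger than the corresponding coordinate of $k^*$, so $k$ and $k^*$ are compatible.

\medskip
\noindent\emph{Step 2: a fusion inside $X$.}
For $\xi<\kappa$ zero or inaccessible, let
\[
 Y_\xi=\{y<\delta:\tau(y)\in{}^{<\omega}\theta(\xi)\}.
\]
Because $\tau$ is a table, $|Y_\xi|<\kappa$. Let $O_\xi$ be the set of $(\sigma',\ell')\in\bT_X\times\bL^*$ such that for every $z\in\eta\times{}^{<\omega}Y_\xi$, some maximal antichain $C$ of $\bS_{\max(\xi_0,\xi)}$ has $C\times\{(\sigma',\ell')\}\subseteq P_z$. By Lemma \ref{easton} this set is dense and open.

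The Fusion Lemma gives $(\sigma^*,\ell^*)\le(\sigma\res X,\ell)$ in $\bT_X\times\bL^*$ and a large $A^*\in E(d^*)$, where $d^*=d(\sigma^*)$, such that
\[
 (\sigma^*/\vec\nu,\ell^*)\in O_{\tp(\vec\nu)}\quad\text{for all }\vec\nu\in[A^*]^{<\omega}.
\]
Now $\beta\in d^*\subseteq X$. So by Lemma \ref{Ed} we may assume that $\nu\mapsto\nu(\beta)$ is defined and one-to-one on $A^*$.

\medskip
\noindent\emph{Step 3: the code.}
Let $z=(i,\vec y)\in\eta\times{}^{<\omega}\delta$. Say that $\vec\nu\in[A^*]^{<\omega}$ \emph{reaches} $z$ if $\tau(y)$ is an initial segment of $\vec\nu(\beta)$ for every term $y$ of $\vec y$. In that case let $\vec\nu_z$ be the shortest initial segment of $\vec\nu$ which reaches $z$. Then $\vec\nu_z(\beta)$ is the union of these sequences $\tau(y)$. Since an object in $A^*$ is determined by its value at $\beta$, \emph{the sequence $\vec\nu_z$ depends only on $z$}. This is the point of the construction.

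Suppose that $z$ is reached by some sequence, and let $\xi=\tp(\vec\nu_z)$. Then $z\in\eta\times{}^{<\omega}Y_\xi$. So we can fix a maximal antichain $C_z$ of $\bS_{\max(\xi_0,\xi)}$, and for each $t\in C_z$ a condition $r_{z,t}\in D_z$, such that
\[
 (t,\sigma^*/\vec\nu_z,\ell^*,k^*)\le\bar r_{z,t}.
\]
Let $K$ be the set of pairs $(z,t)$ such that $z$ is reached by some sequence, $t\in C_z$, $\lh(t)=\lh(s)+|\vec\nu_z|$, and $r_{z,t}\forces z\in\dot Z$. Then $K$ is a code.

\medskip
\noindent\emph{Step 4: the condition.}
The germ $\bar w$ is compatible with $(\sigma^*,\ell^*,k^*)$. Choose $w'\le w$ with $\bar w'\le(\sigma^*,\ell^*,k^*)$ and with $\nu\res d^*\in A^*$ for all $\nu\in A'$. Consider the triples $(\vec\nu,z,t)$ such that $\vec\nu\in[A']^{<\omega}$, $\vec\nu\res d^*=\vec\nu_z$ and $t\in C_z$. For each of them $(t,\overline{w'/\vec\nu})\le\bar r_{z,t}$. Fewer than $\kappa$ of them have any given value of $\tp(\vec\nu)$, because the sets $Y_\xi$ and $C_z$ have size less than $\kappa$. So by Lemma \ref{germs} and a diagonal intersection, we may shrink $w'$ so that all such triples satisfy
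\begin{enumerate}
\item $[t,w'/\vec\nu]\le^*r_{z,t}$;
\item $C_z\subseteq V_{\rho_\mu}$ for every $\mu\in A'$ with $\rho_\mu>\tp(\vec\nu)$.
\end{enumerate}
Let $p_2=[s,w']$.

Suppose that $p_2\in G$, and let $z=(i,\vec y)\in\eta\times{}^{<\omega}(R_\beta\cap\delta)$. There is $q\le p_2$ in $G$ with $\sigma^q(\beta)(y)=\emptyset$ for every term $y$ of $\vec y$. Let $q\le^*p_2\cat\vec\mu$. The table $\sigma^q(\beta)$ extends $\tau/\vec\mu(\beta)$, so $\vec\mu\res d^*$ reaches $z$. Let $\vec\nu$ be the initial segment of $\vec\mu$ with $\vec\nu\res d^*=\vec\nu_z$. Then $p_2\cat\vec\nu\in G$. By (2) and Lemma \ref{realised}, exactly one $t\in C_z$ of length $\lh(s)+|\vec\nu_z|$ is realised, and $[t,w'/\vec\nu]\in G$ for this $t$. By (1) we have $r_{z,t}\in G$. Therefore
\[
 z\in Z\iff r_{z,t}\forces z\in\dot Z\iff(z,t)\in K\iff z\in K[G],
\]
as required.
\end{proof}

\section{Universal graphs}\label{graphs}

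Fix in $V$ a function $\pi:\lambda\to\lambda$ which takes every value unboundedly often. Given $x<\lambda$, any table can be extended so as to take the value $\emptyset$ at some $y$ with $\pi(y)=x$. By density, $\pi$ maps each $R_\beta$ onto $\lambda$.

We now work in $V[G]$. Embeddings of structures are required to preserve both the relations and their negations.

\begin{lemma}\label{relational}
Let $L$ be a relational language of size less than $\kappa$. There is an $L$-structure of size $\lambda$ which embeds every $L$-structure of size $\lambda$.
\end{lemma}

\begin{proof}
Let $L=\{S_i:i<\eta\}$ with $\eta<\kappa$. We define a structure $\mathcal U$ on $\lambda\times\mathcal B$, in which the truth of an atomic formula is dictated by its highest argument. Given elements $(y_1,B_1),\dots,(y_m,B_m)$ and an $m$-ary symbol $S_i$, let $l$ be the least index such that $y_l$ is maximal, and declare that
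\[
 \mathcal U\models S_i((y_1,B_1),\dots,(y_m,B_m))\iff(i,\langle y_1,\dots,y_m\rangle)\in B_l.
\]

Let $\mathcal N$ be any $L$-structure on $\lambda$, and put
\[
 Z=\{(i,\langle y_1,\dots,y_m\rangle):\mathcal N\models S_i(\pi(y_1),\dots,\pi(y_m))\}.
\]
Let $\beta$ be given by the Trace Lemma. For each $x<\lambda$ choose $y(x)\in R_\beta$ with $\pi(y(x))=x$, and choose $B(x)\in\mathcal B$ which agrees with $Z$ on $\eta\times{}^{<\omega}(R_\beta\cap(y(x)+1))$. The map $f(x)=(y(x),B(x))$ is one-to-one. If $y(x_l)$ is the largest of $y(x_1),\dots,y(x_m)$, then
\begin{align*}
 \mathcal U\models S_i(f(x_1),\dots,f(x_m))
 &\iff(i,\langle y(x_1),\dots,y(x_m)\rangle)\in B(x_l)\\
 &\iff(i,\langle y(x_1),\dots,y(x_m)\rangle)\in Z\\
 &\iff\mathcal N\models S_i(x_1,\dots,x_m).
\end{align*}
So $f$ embeds $\mathcal N$ into $\mathcal U$.
\end{proof}

To obtain a universal graph, take $L$ to have one binary symbol, and join two distinct points of $\mathcal U$ when they are related in both directions. A similar correction works much more generally. Let $\mathcal K$ be a nonempty class of finite $L$-structures closed under isomorphisms and substructures, including the empty one. We say that $\mathcal K$ has \emph{disjoint amalgamation in all dimensions} if, whenever members of $\mathcal K$ are given on all proper subsets of a finite set $a$ and agree on their intersections, some member of $\mathcal K$ with universe $a$ extends them all. Graphs, directed graphs, tournaments, $n$-uniform hypergraphs, and colourings of $n$-element sets with a fixed set of colours all have this property.

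\begin{lemma}\label{classes}
Let $L$ be as in Lemma \ref{relational} and let $\mathcal K$ have disjoint amalgamation in all dimensions. Then there is a universal structure among those of size $\lambda$ whose finite substructures lie in $\mathcal K$.
\end{lemma}

\begin{proof}
By induction on $|a|$ we choose coherent structures $\mathcal U_a\in\mathcal K$ on the finite subsets $a$ of $\mathcal U$. If $\mathcal U\res a\in\mathcal K$ then let $\mathcal U_a=\mathcal U\res a$; this agrees with the earlier choices, as the same case applied to every subset of $a$. Otherwise amalgamate the structures already chosen on the proper subsets of $a$. The union $\mathcal U'$ of the $\mathcal U_a$ has all its finite substructures in $\mathcal K$. If $\mathcal N$ has this property too, then $\mathcal U$ and $\mathcal U'$ agree on any copy of $\mathcal N$ in $\mathcal U$.
\end{proof}

Together with Lemmas \ref{below} and \ref{above}, this completes the proof of the main theorem.

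\begin{theorem}\label{main}
Assume GCH. Let $1\le\alpha<\omega_1$, and let $\kappa$ be the critical point of an elementary embedding $j:V\to M$ with $H(\kappa^{+\alpha+1})\subseteq M$. Then there is a generic extension in which:
\begin{enumerate}
\item $\kappa=\aleph_\omega$, and $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$.
\item $2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+\alpha+1}$.
\item There is a universal graph on $\aleph_{\omega+1}$. More generally, there is a universal structure of size $\aleph_{\omega+1}$ for every class with disjoint amalgamation in all dimensions in a relational language of size less than $\aleph_\omega$.
\end{enumerate}
\end{theorem}

For $\alpha=2$ this gives the conclusion of the main theorem of \cite{CDM}, with GCH below $\aleph_\omega$ and with one graph in place of $\aleph_{\omega+2}$ graphs. For $\alpha=1$ we can identify the consistency strength.

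\begin{corollary}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item GCH fails at $\aleph_\omega$ and nowhere else, and there is a universal graph in every infinite cardinality.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (2) implies the failure of SCH, which by Gitik \cite{Gi91} implies the consistency of (1). In the other direction we use another theorem of Gitik \cite{Gi89} (see also \cite{FH}): if (1) is consistent, then so is GCH together with an embedding $j:V\to M$ with critical point $\kappa$ such that $(\kappa^{++})^M=\kappa^{++}$.

This is enough for our proof when $\alpha=1$. The posets $\bQ_n(\kappa)$ are then trivial, so $H(\chi)\subseteq M$ was used only to compute $\theta(\kappa)$ and to obtain Lemma \ref{generate} for ordinals. Any $\lambda$ ordinals below $\kappa^{++}$ are bounded by some $\beta\in[\lambda,\kappa^{++})$. Choose for each $\xi<\kappa$ a bijection $e(\xi):|\xi|\to\xi$. Then $j(e)(\beta)$ maps $\lambda$ onto $\beta$, so $\beta$ generates every smaller ordinal.

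In the resulting model GCH fails only at $\aleph_\omega$, and $2^{<\mu}=\mu$ for every infinite cardinal $\mu\ne\aleph_{\omega+1}$. So there are universal graphs in those cardinalities by \cite{CK}, and there is one on $\aleph_{\omega+1}$ by Lemma \ref{classes}.
\end{proof}

\section{Afterword}\label{after}

The bound on the size of the language in Theorem \ref{main} cannot be improved. Po\'or and Shelah \cite{PS} showed in ZFC that if $\kappa$ is singular strong limit and $\kappa^+<2^\kappa$, then there is no universal colouring of the pairs from $\kappa^+$ with $\kappa$ colours. In our proof the restriction enters in Step 2 of the Trace Lemma, where fewer than $\kappa$ statements can be decided at each finite sequence of objects.

The argument leaves several problems untouched.
\begin{itemize}
\item Can there be a universal triangle-free graph, or a universal linear order, on $\aleph_{\omega+1}$ when GCH first fails at $\aleph_\omega$? The Trace Lemma gives no control over a member of $\mathcal B$ away from $R_\beta$, and without amalgamation in dimension three the correction in Lemma \ref{classes} is not available. The question about triangle-free graphs, for a general singular strong limit, is raised in \cite{PS}.
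\item Suppose that GCH holds below $\aleph_\omega$ and $2^{\aleph_\omega}>\aleph_{\omega+2}$. Can there be a universal graph on $\aleph_{\omega+2}$? A table has size at most $\kappa$, so our method is specific to $\kappa^+$.
\item Is $1<u_{\aleph_{\omega+1}}<2^{\aleph_\omega}$ consistent with GCH below $\aleph_\omega$?
\end{itemize}

\end{document}
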